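# Localization of strict algebras over arbitrary coloured operads, with a sharp dimension bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Casacuberta, Gutiérrez, Moerdijk and Vogt proved that a homotopical localization preserves an algebra over a *cofibrant* coloured operad when the tensor powers of its localization map are local equivalences. We extend their theorem to all simplicial operads, with no admissibility or rectification hypothesis. We then study simplicial modules over a commutative ring $k$, where rectification fails. We attach a number $r_p(P)\ge 1$ to each operad $P$ and prime $p$. For Noetherian $k$, every localization preserves strict $P$-algebras if $\dim k/pk\le r_p(P)$ for all $p$. For nullifications the bound is $r_p(P)+1$. Both bounds are sharp for every operad in sets. For simplicial commutative algebras they are $2p-3$ and $2p-2$.

## 1. Introduction

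### 1.1. Setting

Let $\mathcal M$ be a simplicial symmetric monoidal model category with cofibrant unit, simplicial tensor $\boxtimes$ and enrichment $\operatorname{Map}$. An *operad* is a symmetric $C$-coloured operad in simplicial sets, for any set $C$. All algebras are strict.

Let $(L,\eta)$ be a homotopical localization in the sense of [CGMV, Definition 4.1]. Thus $\eta_X\colon X\to LX$ is a natural cofibration and an $L$-equivalence, and $LX$ is fibrant and $L$-local. A map is an $L$-equivalence exactly when it induces equivalences on derived mapping spaces into all $L$-local objects.

For a *profile* $\mathbf c=(c_1,\dots,c_n;c)$, let $\Sigma_{\mathbf c}\le\Sigma_n$ be the subgroup fixing $(c_1,\dots,c_n)$. For $X\in\mathcal M^C$ put
$$X^{\otimes\mathbf c}=X(c_1)\otimes\dots\otimes X(c_n).$$
The *stabilizers* of an operad or collection $P$ are the pairs $(\mathbf c,H)$ in which $H\le \Sigma_{\mathbf c}$ is the stabilizer of a simplex of $P(\mathbf c)$. A quotient by $H$ always means the strict quotient.

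A subset $J\subseteq C$ is an *ideal* for $P$ if $P(\mathbf c)\neq\emptyset$ and $c\in J$ imply that all $c_i\in J$. Localizing *away from $J$* means applying $L$ at the colours outside $J$ and the identity at the others.

### 1.2. Previous results

The main theorem of [CGMV], Theorem 6.1, assumes that $P$ is cofibrant, that $X$ is a $P$-algebra with cofibrant components, and that $\eta^{\otimes\mathbf c}$ is an $L$-equivalence whenever $P(\mathbf c)\ne\emptyset$. It concludes that $LX$ has a homotopy unique $P$-algebra structure making $\eta$ a map of algebras. Arbitrary operads are treated there only in symmetric spectra, by rectification.

The strongest later results that I know are the following.

* For $\infty$-operads, there are Lurie's criterion [Lu, Proposition 2.2.1.9] and its generalization in [C+, Appendix A.1]. Gutiérrez, Röndigs, Spitzweck and Østvær [GRSØ] prove functorial preservation for strongly admissible operads when local equivalences are closed under tensor products. These results do not reach strict structures that differ from their homotopy coherent versions.
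* White [Wh] and White and Yau [WY] allow non-cofibrant operads when semi-model structures on algebras transfer from both $\mathcal M$ and its localization. In [WY] this is applied to simplicial sets, chain complexes over a field of characteristic zero, and symmetric spectra. For commutative monoids, [Wh] reduces the problem to the condition that symmetric powers preserve local equivalences. It also discusses an equivariant example where preservation fails.
* Batanin and White [BW] and Casacuberta, Raventós and Tonks [CRT] reformulate preservation in terms of the monad or the forgetful functor preserving local equivalences.
* For analytic rings, whose complete modules are closed under colimits, Clausen and Scholze relate compatibility with derived symmetric powers to Frobenius [Sc, appendices to Lecture XII]. In the more general setting of [BHK], this compatibility is an axiom.

These results do not decide whether an arbitrary localization of simplicial $k$-modules preserves, for example, simplicial commutative $k$-algebras.

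### 1.3. New results

**Theorem A.** *Let $P$ be any operad and $X$ a $P$-algebra in $\mathcal M$ with cofibrant components. Let $\eta\colon X\to LX$ be its localization away from an ideal $J$. Suppose that, whenever $P(\mathbf c)^H\neq\emptyset$,*

$(\ast)$ *the map $X^{\otimes \mathbf c}/H\to (LX)^{\otimes\mathbf c}/H$ is an $L$-equivalence and a cofibration between cofibrant objects.*

*Then the following hold.*

1. *There are maps of $P$-algebras $X\xleftarrow{\ \varepsilon\ }\widetilde X\xrightarrow{\ \xi\ }\widetilde Y$ and weak equivalences $j_X\colon X\to\widetilde X$ and $j_Y\colon LX\to \widetilde Y$ in $\mathcal M^C$, with $\varepsilon j_X=1$ and $\xi j_X=j_Y\eta$.*
2. *If $P$ is cofibrant, the $P$-algebra structures on $LX$ making $\eta$ a map of algebras form a contractible Kan complex.*

If the symmetric groups act freely on $P$, as they do for cofibrant $P$, then only $H=1$ occurs. In that case the cofibration condition follows from the pushout-product axiom, and $(\ast)$ is exactly the hypothesis of [CGMV]. So Theorem A contains the simplicial form of their theorem. Its hypothesis concerns only the given algebra, and it needs no model structure on algebras.

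Now let $\mathcal M=\mathrm{sMod}_k$, the simplicial modules over a commutative ring $k$. Following [Wh], say that $L$ *preserves $P$-algebras* if every cofibrant $P$-algebra $A$ admits an algebra map $A\to Z$ which at each colour is an $L$-equivalence to a local object. For preservation away from $J$, we require instead a weak equivalence at the colours in $J$. A *nullification* is the localization with respect to a map $M\to0$.

For $H\le\Sigma_n$ and a function $\chi$ from $\{1,\dots,n\}$ to any set, let $H_\chi=\{h\in H:\chi h=\chi\}$. Define
$$r_p(H)=\inf\{\,i\ge1:\ \mathrm H_i(H_\chi;\mathbb F_p)\neq0\text{ for some }\chi\,\}\in\{1,2,\dots,\infty\}.$$
Let $r_p(P)$ be the infimum of $r_p(H)$ over the stabilizers of $P$.

**Theorem B.** *Let $P$ be any operad. Suppose that, for each prime $p$ dividing the order of a stabilizer of $P$ and not invertible in $k$, the ring $k/pk$ is Noetherian of finite Krull dimension $d_p$. A homotopical localization $L$ of $\mathrm{sMod}_k$ preserves $P$-algebras, away from any ideal, in each of these cases:*

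* *(a) $d_p\le r_p(P)$ for all such $p$;*
* *(b) $L$ is a nullification and $d_p\le r_p(P)+1$ for all such $p$;*
* *(c) suspensions of $L$-local objects are $L$-local.*

*The resulting map $A\to Z$ is unique up to a zigzag of weak equivalences of $P$-algebras under $A$.*

We always have $r_p(P)\ge1$. Hence, over a Dedekind domain or over $\mathbb Z[x]$, **every localization preserves the algebras over every operad**.

**Theorem C.** *Let $P$ be an operad in sets with $r=r_p(P)<\infty$. Let $k=K[t_1,\dots,t_d]$, where $K$ is a field of characteristic $p$.*

* *(a) If $d\ge r+1$ and $|K|\ge\aleph_r$, some localization of $\mathrm{sMod}_k$ does not preserve $P$-algebras.*
* *(b) If $d\ge r+2$ and $|K|\ge\aleph_{r+1}$, some nullification does not preserve $P$-algebras.*

Together, Theorems B and C give an exact answer.

**Corollary D.** *Let $P$ be an operad in sets. Let $k=K[t_1,\dots,t_d]$ with $d\ge1$, $\operatorname{char}K=p>0$ and $|K|\ge\aleph_{d-1}$. All localizations of $\mathrm{sMod}_k$ preserve $P$-algebras if and only if $d\le r_p(P)$. All nullifications do so if and only if $d\le r_p(P)+1$.*

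For the commutative operad, the groups $H_\chi$ are products of symmetric groups. By [Na], $\mathrm H_i(\Sigma_n;\mathbb F_p)=0$ for $0<i<2p-3$, while $\mathrm H_{2p-3}(\Sigma_p;\mathbb F_p)\ne0$. Hence
$$r_p(\mathrm{Com})=2p-3.$$

For example, let $K$ be uncountable of characteristic $2$. Every localization over $K[x]$ preserves simplicial commutative algebras, but some localization over $K[x,y]$ does not. Local equivalences in $\mathrm{sMod}_k$ are always closed under derived tensor products. So this localization does preserve $E_\infty$-algebras, and the nontrivial subgroups cannot be omitted from $(\ast)$.

I do not treat the topological variant of [CGMV, Theorem 6.1]. I do not know whether the cardinality assumptions in Theorem C can be removed.

## 2. Proof of Theorem A

We combine the endomorphism operad of a map [BM03, CGMV], the fixed-point homotopy theory of operads from Rezk's thesis [Re], and May's bar construction [Ma].

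Write $\mathsf FS$ for the free operad on a collection $S$. An *isotropy system* is a set $\mathcal H$ of pairs $(\mathbf c,H)$ with $H\le\Sigma_{\mathbf c}$, closed under conjugation by permutations, with the following property: if a collection of sets $S$ has all its stabilizers in $\mathcal H$, then so does $\mathsf FS$. Intersections of isotropy systems are isotropy systems.

The set
$$\mathcal H_P=\{(\mathbf c,H):P(\mathbf c)^H\ne\emptyset\}$$
is an isotropy system containing the stabilizers of $P$. Indeed, a collection $S$ with stabilizers in $\mathcal H_P$ maps to the operad of vertices of $P$, so $\mathsf FS$ does too. Part (1) of Theorem A is therefore a case of the following statement.

**Theorem 2.1.** *Conclusion (1) of Theorem A holds if $(\ast)$ holds for all pairs in some isotropy system $\mathcal H$ containing the stabilizers of $P$.*

*Proof.* We may assume $\mathcal H\subseteq\mathcal H_P$. Put $Y=LX$.

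An *$\mathcal H$-collection* is a collection of simplicial sets with stabilizers in $\mathcal H$. A map $S\to S'$ is an *$\mathcal H$-trivial fibration* if $S(\mathbf c)^H\to S'(\mathbf c)^H$ is a trivial Kan fibration for all $(\mathbf c,H)\in\mathcal H$.

Let $O_{\mathbf c,H}$ be the collection of sets consisting of the orbit of one element with profile $\mathbf c$ and stabilizer $H$. The $\mathcal H$-trivial fibrations are the maps with the right lifting property for
$$O_{\mathbf c,H}\times\partial\Delta^m\to O_{\mathbf c,H}\times\Delta^m,\qquad (\mathbf c,H)\in\mathcal H,\ m\ge0.\tag{2.1}$$
By induction over skeleta, every inclusion of $\mathcal H$-collections is a transfinite composite of pushouts of these maps.

*Step 1: an operad acting on $\eta$.* Let $Q=P\times_{\operatorname{End}(X)}\operatorname{End}(\eta)$. Explicitly,
$$Q(\mathbf c)=P(\mathbf c)\times_{\operatorname{Map}(X^{\otimes\mathbf c},\,Y(c))}\operatorname{Map}(Y^{\otimes\mathbf c},Y(c)).$$
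The map $\eta$ is a map of $Q$-algebras, and $Q$ acts on $X$ through $P$.

For $(\mathbf c,H)\in\mathcal H$, the map $Q(\mathbf c)^H\to P(\mathbf c)^H$ is a base change of
$$\operatorname{Map}(Y^{\otimes\mathbf c}/H,Y(c))\to\operatorname{Map}(X^{\otimes\mathbf c}/H,Y(c)).$$
If $c\in J$, then all $c_i\in J$ and this map is the identity. Otherwise $Y(c)$ is local, and the map is a trivial fibration by $(\ast)$ and axiom SM7. So $Q\to P$ is an $\mathcal H$-trivial fibration.

*Step 2: controlling the stabilizers.* Apply the small object argument to the images under $\mathsf F$ of the maps (2.1). This gives a cell operad $W$ and an $\mathcal H$-trivial fibration $W\to Q$.

In each simplicial degree, attaching a cell amounts to taking a coproduct with a free operad on copies of $O_{\mathbf c,H}$. Thus $W$ is degreewise free on a collection with stabilizers in $\mathcal H$. Hence $W$ is an $\mathcal H$-collection.

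Lift $W\to P$ first against $\emptyset\subseteq P$ and then against $W\times\partial\Delta^1\subseteq W\times\Delta^1$. This shows that $W\to P$ is a simplicial homotopy equivalence of collections, equivariantly for the symmetric groups.

*Step 3: rectification.* For a collection $S$ and $Z\in\mathcal M^C$, put
$$(S\circ Z)(c)=\coprod_{n\ge0}\Big(\coprod_{c_1,\dots,c_n}S(\mathbf c)\boxtimes Z^{\otimes\mathbf c}\Big)\Big/\Sigma_n .$$
In the variable $S$, this construction preserves colimits and simplicial homotopies. It sends $O_{\mathbf c,H}$ to $Z^{\otimes\mathbf c}/H$, placed in colour $c$. Therefore, for $Z\in\{X,Y\}$, condition $(\ast)$ shows that it sends inclusions of $\mathcal H$-collections to cofibrations.

For $R\in\{W,P\}$ and $Z\in\{X,Y\}$, consider the bar construction
$$B_m(R,W,Z)=R\circ W^{\circ m}\circ Z.$$
We claim it is Reedy cofibrant in $\mathcal M^C$.

A composition product $S_0\circ\dots\circ S_m$ consists of levelled trees whose vertices at level $i$ are labelled by $S_i$. It is a subcollection of $\mathsf F(S_0\sqcup\dots\sqcup S_m)$. Hence $R\circ W^{\circ m}$ is an $\mathcal H$-collection.

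Call a $W$-level *trivial* if all its labels are identities; this includes an empty level. Every levelled tree arises uniquely from one without trivial $W$-levels by inserting trivial levels. So the $m$-th latching map is obtained by applying $-\circ Z$ to the inclusion of the trees having a trivial $W$-level. It is therefore a cofibration, which proves the claim.

By Step 2, $B_\bullet(W,W,Z)\to B_\bullet(P,W,Z)$ is a levelwise weak equivalence. Both sides are Reedy cofibrant, so its realization is a weak equivalence [Hi, §18.6]. The extra degeneracy shows that $Z\to|B_\bullet(W,W,Z)|$ is a homotopy equivalence. We obtain weak equivalences
$$j_Z\colon Z\to\widetilde Z:=|B_\bullet(P,W,Z)|,$$
compatible with the map of $W$-algebras $\eta$.

Realization is strong symmetric monoidal and commutes with colimits and simplicial tensors. Hence $\widetilde X$ and $\widetilde Y$ are $P$-algebras, and $\eta$ induces a map $\xi$ of $P$-algebras. Since $W$ acts on $X$ through $P$, there is an augmentation $\varepsilon\colon\widetilde X\to X$ of $P$-algebras with $\varepsilon j_X=1$. ∎

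*Proof of Theorem A(2).* Taking $H=1$ in Step 1 shows that $Q\to P$ is a trivial fibration of operads. The structures in question are its sections. An $m$-simplex of the space of sections is an operad map $P\to Q^{\Delta^m}$ lifting the constant map $P\to P^{\Delta^m}$. Each map
$$Q^{\Delta^m}\to Q^{\partial\Delta^m}\times_{P^{\partial\Delta^m}}P^{\Delta^m}$$
is a trivial fibration, and $P$ is cofibrant. So the space of sections is a contractible Kan complex. ∎

## 3. Proof of Theorem B

### 3.1. Preliminaries

The homotopy category of $\mathrm{sMod}_k$ is the connective part of the derived category $\mathsf D(k)$. We use homological grading, so *$b$-connective* means $\pi_i=0$ for $i<b$. Fibres, cofibres and morphism groups $[-,-]$ are taken in $\mathsf D(k)$.

Cofibrant objects are the degreewise projective ones. Cofibrations between them are the degreewise split injections. The functors $Z\mapsto Z^{\otimes\mathbf c}/H$ take free modules to free modules, and they preserve retracts and simplicial homotopies. They therefore preserve cofibrant objects, as well as cofibrations and weak equivalences between cofibrant objects.

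The category of $P$-algebras has a model structure whose weak equivalences and fibrations are those of the underlying modules. This is [BM07, Theorem 2.1], applied with the interval $k[\Delta^1]$. A cell algebra is degreewise a free algebra on free modules, so cofibrant algebras have cofibrant components.

Call $Z\in\mathsf D(k)$ *$L$-acyclic* if $[\Sigma^iZ,Y]=0$ for all $i\ge0$ and all $L$-local $Y$. Connective objects are generated from $k$ by homotopy colimits. Together with the long exact sequences, this gives the following facts.

* $L$-acyclic objects are closed under retracts, extensions, homotopy colimits, and derived tensor product with connective objects.
* $L$-equivalences are closed under retracts, homotopy cobase change, homotopy colimits, and derived tensor products.
* The cofibre of an $L$-equivalence is $L$-acyclic.
* A map of connective objects with $L$-acyclic fibre is an $L$-equivalence.

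If $L$ is the nullification at $M$, then $LX$ is obtained by repeatedly coning off maps from $\Sigma^iM$, $i\ge0$. The fibre of $\eta_X$ is a transfinite extension of sums of these objects. It is thus connective and $L$-acyclic.

**Lemma 3.1.** *Suppose $k/pk$ is Noetherian of dimension at most $d$. Let $Z\in\mathsf D(k)$, and suppose that $Z\otimes^{\mathbb L}\kappa(\mathfrak p)$ is $L$-acyclic for the residue field at every prime $\mathfrak p\ni p$. If a power of $p$ annihilates $\mathrm{id}_Z$, then $\Sigma^dZ$ is $L$-acyclic.*

*Proof.* Let $T$ be a $k/pk$-module whose finitely generated submodules have support of dimension at most $j$. We show by induction on $j$ that $\Sigma^jZ\otimes^{\mathbb L}T$ is $L$-acyclic. For $j=-1$ we have $T=0$.

Let $j\ge0$. Filtered colimits and prime filtrations reduce us to $T=k/\mathfrak p$. The module $T'=\kappa(\mathfrak p)/T$ satisfies the condition for $j-1$. Tensoring the triangle
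$$\Sigma^{j-1}T'\to\Sigma^jT\to\Sigma^j\kappa(\mathfrak p)$$
with $Z$ completes the induction.

Suppose $p^e\,\mathrm{id}_Z=0$. Then $Z$ is a retract of $Z\otimes^{\mathbb L}\operatorname{cofib}(p^e\colon k\to k)$. This last cofibre has a finite filtration whose quotients are $k/pk$-modules placed in degree $0$ or $1$. The lemma follows. ∎

### 3.2. Strict orbits preserve local equivalences

**Proposition 3.2.** *In each case of Theorem B, let $H\le\Sigma_n$ be a stabilizer of $P$. Then $G(X)=X^{\otimes n}/H$ preserves $L$-equivalences between cofibrant simplicial modules.*

*Proof.* By naturality of $\eta$ and two-out-of-three, it suffices to treat $f=\eta_X\colon X\to X'=LX$. Put $\delta=1$ in case (b) and $\delta=0$ otherwise. Then $\Sigma^{-\delta}\operatorname{cofib}(f)$ is connective and $L$-acyclic.

For a simplicial $k[H]$-module $U$, put
$$U_{hH}=\mathbb Z[EH]\otimes_{\mathbb Z[H]}U,\qquad e(U)=\ker(U_{hH}\to U/H),$$
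where $EH$ is the standard contractible free simplicial $H$-set. Let $G^hX=(X^{\otimes n})_{hH}$ and $E(X)=e(X^{\otimes n})$. For cofibrant $X$, the sequence
$$0\to E(X)\to G^hX\to GX\to0$$
is degreewise split with projective terms. In particular it commutes with base change.

The map $G^hf$ is an $L$-equivalence by §3.1. Let $D$ be the cofibre of $E(f)$. The map from the homotopy pushout $GX\sqcup^h_{G^hX}G^hX'$ to $GX'$ has fibre $D$. So it suffices to show that $D$ is $L$-acyclic.

*Step 1: $D$ is torsion.* Multiplication by $|H|$ on $U$ factors naturally through $\mathbb Z[H]\otimes U$ with the diagonal action. The functor $e$ is additive. Also $e(\mathbb Z[H]\otimes U)\simeq0$, since induced modules have no higher homology. Hence $|H|\,\mathrm{id}_D=0$. It follows that
$$D=\bigoplus_{p\,\mid\,|H|}D_p,$$
where a power of $p$ annihilates the identity of $D_p$. If $p$ is invertible in $k$, then $D_p=0$. Fix one of the remaining primes $p$, and an integer $r$ with $1\le r\le r_p(H)$.

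*Step 2: connectivity over a residue field.* Let $\kappa$ be a residue field of $k$ of characteristic $p$. Let $a\in\{0,1,\dots,\infty\}$ be the infimum of the $i\ge0$ for which $\Sigma^i\kappa$ is $L$-acyclic.

The object $\Sigma^{-\delta}\operatorname{cofib}(f)\otimes^{\mathbb L}\kappa$ is $L$-acyclic and is a sum of nonnegative shifts of $\kappa$. Each summand is $L$-acyclic. So the cofibre of $f\otimes\kappa$ is $b$-connective, where $b=a+\delta$. We claim that
$$D\otimes^{\mathbb L}\kappa\ \text{ is $(b+r)$-connective.}\tag{3.1}$$

If $b=\infty$, then $f\otimes\kappa$ is a weak equivalence and the claim is clear. Otherwise, by attaching cells of dimension at least $b$, factor $f\otimes\kappa$ as an injection $U\to U'$ followed by a weak equivalence, with $U_s=U'_s$ for $s<b$.

Working over $\kappa$, we then have $D\otimes^{\mathbb L}\kappa\simeq E(U')/E(U)$. This is the diagonal of a bisimplicial vector space whose $s$-th row is $E(U'_s)/E(U_s)$, with $U_s$ and $U'_s$ regarded as constant simplicial objects. The row is zero for $s<b$. For every $s$ it is a direct summand of $E(U_s')$, because $U_s\to U_s'$ splits.

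If $V$ is a vector space with basis $\mathcal B$, then $\pi_0E(V)=0$. For $i\ge1$, Shapiro's lemma gives
$$\pi_iE(V)=\mathrm H_i(H;V^{\otimes n})=\bigoplus_{[\chi]\in\mathcal B^n/H}\mathrm H_i(H_\chi;\kappa).$$
So every row is $r$-connective. The spectral sequence of the bisimplicial vector space proves (3.1).

*Step 3: conclusion.* By (3.1), $\Sigma^{-r-\delta}D_p\otimes^{\mathbb L}\kappa$ is a sum of objects $\Sigma^i\kappa$ with $i\ge a$, so it is $L$-acyclic. By Lemma 3.1, $\Sigma^{d_p-r-\delta}D_p$ is $L$-acyclic.

In cases (a) and (b) we can choose $r$ with $d_p\le r+\delta$. In case (c), $L$-acyclic objects are closed under $\Sigma^{-1}$, since $[\Sigma^{i-1}Z,Y]=[\Sigma^iZ,\Sigma Y]$. In every case $D_p$ is $L$-acyclic. ∎

### 3.3. Existence

Let $\mathcal H$ be the set of pairs $(\mathbf c,H)$ for which $Z\mapsto Z^{\otimes\mathbf c}/H$ takes colourwise $L$-equivalences between cofibrant objects to $L$-equivalences. This functor is a natural summand of $(\bigoplus_{c'\in C}Z(c'))^{\otimes n}/H$. By Proposition 3.2, $\mathcal H$ contains the stabilizers of $P$.

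We check that $\mathcal H$ is an isotropy system. For a collection of sets $S$, the functor $S\circ-$ is the direct sum of the functors $(-)^{\otimes\mathbf c}/H$ over the orbits of $S$. So $S$ has its stabilizers in $\mathcal H$ if and only if $S\circ-$ preserves colourwise $L$-equivalences between cofibrant objects. This property is closed under coproducts and composition products.

Now $\mathsf FS$ is the increasing union of the collections
$$S^{(0)}=\mathbf 1,\qquad S^{(m+1)}=\mathbf 1\sqcup (S\circ S^{(m)}),$$
where $\mathbf 1$ is the collection of identities. Hence $\mathsf FS$ has its stabilizers in $\mathcal H$ whenever $S$ does.

Let $A$ be a cofibrant $P$-algebra. By §3.1, condition $(\ast)$ holds for $A$ and all pairs in $\mathcal H$. Theorem 2.1 gives algebra maps $A\leftarrow\widetilde A\to\widetilde Y$. The first is a surjective weak equivalence, so it has a section as a map of algebras. The composite $A\to\widetilde A\to\widetilde Y$ is the required localization.

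### 3.4. Uniqueness

Let $A\to Z_1$ and $A\to Z_2$ be two such localizations. After factoring them, we may assume they are cofibrations of algebras.

Spans $Z_1\leftarrow A\to Z_2$ of $P$-algebras are the algebras over an operad $P'$ with colours $C\times\{0,1,2\}$. Its space of operations at $((c_1,i_1),\dots,(c_n,i_n);(c,i))$ is $P(\mathbf c)$ if all $i_j\in\{0,i\}$, and is empty otherwise. Its stabilizers have the form $H_\chi$ for stabilizers $H$ of $P$. So $P'$ satisfies the hypotheses of Theorem B.

Our span consists of cofibrations with cofibrant source, so it is a cofibrant $P'$-algebra. By §3.3 it has a localization $\widehat Z_1\leftarrow\widehat A\to\widehat Z_2$ away from $J\times\{0,1,2\}$. Consider the zigzag of algebras under $A$
$$Z_1\to\widehat Z_1\leftarrow\widehat A\to\widehat Z_2\leftarrow Z_2.$$
At colours outside $J$, its maps are $L$-equivalences between local objects. At colours in $J$, they are weak equivalences by two-out-of-three. So all of them are weak equivalences. This proves Theorem B. ∎

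## 4. Flat modules orthogonal to their Frobenius twists in a range

Fix a power $q>1$ of $p$. For a module $M$ over a ring of characteristic $p$, let $\phi^*M$ be its base change along $x\mapsto x^q$. This operation commutes with base change and tensor products. By a *ring of fractions* of $k$ we mean a module $S^{-1}k$, for a multiplicative set $S$.

**Proposition 4.1.** *Let $k=K[t_1,\dots,t_d]$ with $\operatorname{char}K=p$. Suppose $1\le m\le d$ and $|K|\ge\aleph_{m-1}$. There is an exact sequence of flat $k$-modules*
$$0\to X\to X'\to M\to0$$
*with the following properties, where $N=\phi^*M$:*

1. *$X'$ is a finite direct sum of rings of fractions of $k$, and $N\neq0$;*
2. *$\operatorname{Ext}^i_k(M,N)=0$ for $i<m$;*
3. *$\operatorname{Ext}^m_k(M,N)\to\operatorname{Ext}^m_k(X',N)$ is injective.*

The construction uses sums of rank one modules in the style of Butler [Bu]. They encode four lines in a plane, whose cross-ratio is changed by Frobenius. The influence of $|K|$ on such Ext groups is familiar from work of Osofsky and Gruson; see [Os, Th].

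### 4.1. One variable

Let $K_0\subset K$ be fields of characteristic $p$, with $K$ infinite and $|K_0|<|K|$. Put $R=K[t]$. For $A\subseteq K$, let
$$R_A=R[(t-a)^{-1}:a\in A].$$

An additive functor $\Phi$ from $K_0$-vector spaces to abelian groups is automatically exact. By functoriality it takes $R$-modules to $R$-modules. Call $\Phi$ *small* if every element of every $\Phi(V)$ comes from $\Phi(V_0)$ for some subspace $V_0\subseteq V$ with $|V_0|<|K|$.

**Lemma 4.2.** *Let $\Phi$ be small. Let $A,U\subseteq K$ be disjoint, with $|A|=|K|$. If $Z$ is an $R$-submodule of a free $R_U$-module, then $\operatorname{Hom}_R(R_A,\Phi Z)=0$.*

*Proof.* By exactness we may assume $Z$ is free over $R_U$. An element $z$ in the image of a map $R_A\to\Phi Z$ is divisible by $t-a$ for every $a\in A$. It comes from some $z_0\in\Phi Z_0$ with $|Z_0|<|K|$.

Each nonzero element of $Z_0$ lies in $(t-a)Z$ for only finitely many $a\in A$. So there is an $a\in A$ for which $Z_0\to Z/(t-a)Z$ is injective. Then $\Phi Z_0\to\Phi(Z/(t-a)Z)$ is injective. It kills $z_0$, because $t-a$ acts as zero on its target. Hence $z=0$. ∎

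**Lemma 4.3.** *There is an exact sequence $0\to X\to X'\to M\to0$ of flat $R$-modules, with $X'$ a finite sum of rings of fractions and $N=\phi^*M\ne0$, such that*
$$\operatorname{Hom}_R(X',\Phi(N\otimes_KV))\to\operatorname{Hom}_R(X,\Phi(N\otimes_KV))$$
*is bijective for every small $\Phi$ and every $K$-vector space $V$.*

*Proof.* Unmarked tensor products are over $R$. Choose $\lambda\in K$ with $\lambda^q\neq\lambda$, and put
$$v_1=(1,0),\quad v_2=(0,1),\quad v_3=(1,1),\quad v_4=(1,\lambda).$$
Define $w_1,\dots,w_4$ in the same way with $\lambda^q$ in place of $\lambda$. In each list, any two vectors are linearly independent.

Choose eight disjoint subsets $A_1,\dots,A_4,B_1,\dots,B_4$ of $K$, each of cardinality $|K|$. Let $A=\bigcup A_i$ and $B=\bigcup B_i$. Define submodules of $R_A^2$ by
$$M_A=\sum_iR_{A_i}v_i,\qquad N_A=\sum_iR_{A_i}w_i.$$
They are torsion-free, hence flat.

Consider a relation $\sum x_iv_i=0$ with $x_i\in R_{A_i}$. Each $x_i$ is a $K$-linear combination of the other three, so it has no pole in $A_i$ and lies in $R$. Thus $M_A$ is resolved by the two-term complex
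$$F_A=\Big[R^2\to\bigoplus_iR_{A_i}\Big],\qquad e_1\mapsto(1,1,-1,0),\quad e_2\mapsto(1,\lambda,0,-1).$$
The module $N_A$ has the same presentation with $\lambda^q$ in place of $\lambda$. Since $\phi^*R_{A_i}=R_{A_i}$, we get $\phi^*M_A\cong N_A$.

Next, the sequence
$$0\to R_{A_i}\xrightarrow{\ w_i\ }N_A\xrightarrow{\ \det(w_i,-)\ }R_{A\setminus A_i}\tag{4.1}$$
is exact. Indeed, if $xw_i\in N_A$ and $j\ne i$, then applying $\det(w_j,-)$ shows that $x$ has no pole in $A_j$.

Let $Z$ be a submodule of a free $R_B$-module. Tensor (4.1) with the flat module $Z$ and apply $\Phi$. Lemma 4.2, with $U=(A\setminus A_i)\cup B$, then gives
$$\operatorname{Hom}_R(R_{A_i},\Phi(N_A\otimes Z))=\operatorname{Hom}_R(R_{A_i},\Phi(R_{A_i}\otimes Z))=\Phi(R_{A_i}\otimes Z).$$
Consequently, naturally in $Z$,
$$\operatorname{Hom}_R(F_A,\Phi(N_A\otimes Z))\cong\Phi(C_A\otimes Z).\tag{4.2}$$
Here $C_A=[\bigoplus_iR_{A_i}\to N_A^2]$ has differential
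$$(x_i)\mapsto(x_1w_1+x_2w_2-x_3w_3,\ \ x_1w_1+\lambda x_2w_2-x_4w_4).$$

In coordinates, this differential is
$$(x_1-x_3,\ x_2-x_3,\ x_1-x_4,\ \lambda x_2-\lambda^qx_4).$$
Its matrix has entries in $K$ and is invertible, because $\lambda\ne\lambda^q$. So $C_A$ becomes contractible on localizing at any prime other than the primes $(t-a)$ with $a\in A$.

Define $M_B,N_B,F_B,C_B$ in the same way from the sets $B_i$. Since $A\cap B=\emptyset$, the complex $C_A\otimes C_B$ is exact at every prime, hence exact. Put
$$M=M_A\otimes M_B,\qquad N=N_A\otimes N_B\cong\phi^*M,\qquad F=F_A\otimes F_B.$$
Then $F=[F_2\to F_1\to F_0]$ resolves $M$.

Apply (4.2) with $Z=N_B\otimes_KV$. Then apply its analogue for $B$ to the two terms of $C_A\otimes_KV$, which are submodules of free $R_A$-modules. We obtain
$$\operatorname{Hom}_R(F,\Phi(N\otimes_KV))\cong\Phi(C_A\otimes C_B\otimes_KV),$$
and the right side is exact.

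Take $X'=F_0=\bigoplus_{i,j}R_{A_i\cup B_j}$ and $X=\ker(F_0\to M)=\operatorname{coker}(F_2\to F_1)$. Exactness in degrees $0$ and $1$ is the asserted bijection. ∎

### 4.2. Proof of Proposition 4.1

Choose subfields $\mathbb F_p=K_0\subset K_1\subset\dots\subset K_m\subseteq K$ with $|K_j|=\aleph_{j-1}$ for $j\ge1$. Put $k_j=K_j[t_1,\dots,t_j]$.

We construct surjections $g_j\colon X'_j\to M_j$ of flat $k_j$-modules, with $X'_j$ a finite sum of rings of fractions and $N_j=\phi^*M_j\neq0$. For a $K_j$-vector space $W$, write
$$\Phi^i(W)=\operatorname{Ext}^i_{k_j}(M_j,N_j\otimes_{K_j}W),\qquad \Psi^i(W)=\operatorname{Ext}^i_{k_j}(X'_j,N_j\otimes_{K_j}W).$$
The induction hypothesis is that $\Phi^i=0$ for $i<j$ and that $\Phi^j\to\Psi^j$ is injective. For $j=0$, take the identity of $\mathbb F_p$.

Given $g_j$, apply Lemma 4.3 to $K_j\subset K_{j+1}$ and $R=K_{j+1}[t_{j+1}]$. This gives $g\colon X'\to M$, with kernel $X$ and $N=\phi^*M$. We have $k_{j+1}=k_j\otimes_{K_j}R$. Put
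$$g_{j+1}=g_j\otimes_{K_j}g.$$
This is a surjection of flat $k_{j+1}$-modules, its source is a finite sum of rings of fractions, and $N_{j+1}=N_j\otimes_{K_j}N\ne0$.

The modules $M_j$ and $X'_j$ have free resolutions whose terms have rank at most $|K_j|$. A cocycle therefore takes values in $N_j\otimes W_0$ for a subspace $W_0$ with $|W_0|<|K_{j+1}|$. Hence the functors $\Phi^i$ and $\Psi^i$ are small, and so is the quotient $\Psi^j/\Phi^j$.

Let $V$ be a $K_{j+1}$-vector space, and put $W=N\otimes_{K_{j+1}}V$. Adjunction gives
$$\operatorname{RHom}_{k_{j+1}}(M_{j+1},N_{j+1}\otimes_{K_{j+1}} V)\simeq\operatorname{RHom}_R\big(M,\operatorname{RHom}_{k_j}(M_j,N_j\otimes_{K_j} W)\big).$$
Since $R$ is hereditary, there are natural exact sequences
$$0\to\operatorname{Ext}^1_R(M,\Phi^{i-1}W)\to\operatorname{Ext}^i_{k_{j+1}}(M_{j+1},N_{j+1}\otimes V)\to\operatorname{Hom}_R(M,\Phi^iW)\to0.$$
There are corresponding sequences with $X'$, $X'_{j+1}$ and $\Psi$.

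The right-hand term displayed above vanishes by Lemma 4.3. So the middle term is zero for $i\le j$, and equals $\operatorname{Ext}^1_R(M,\Phi^jW)$ for $i=j+1$. In that degree, $g_{j+1}^*$ is the composite
$$\operatorname{Ext}^1_R(M,\Phi^jW)\to\operatorname{Ext}^1_R(M,\Psi^jW)\to\operatorname{Ext}^1_R(X',\Psi^jW)\hookrightarrow\operatorname{Ext}^{j+1}_{k_{j+1}}(X'_{j+1},N_{j+1}\otimes V).$$
The first map is injective because $\operatorname{Hom}_R(M,(\Psi^j/\Phi^j)W)=0$. The second is injective because $\operatorname{Hom}_R(X',\Psi^jW)\to\operatorname{Hom}_R(X,\Psi^jW)$ is surjective. Both facts come from Lemma 4.3. This completes the induction.

Finally, $k=k_m\otimes_{K_m}\Lambda$ with $\Lambda=K[t_{m+1},\dots,t_d]$. Extend $g_m$ to $k$ and use the induction statement for the $K_m$-vector space $\Lambda$. The kernel of a surjection of flat modules is flat, so the proposition follows. ∎

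## 5. Proof of Theorem C

Let $P$, $r$ and $k$ be as in Theorem C. Choose a stabilizer $(\mathbf c,H)$ of $P$ with $r_p(H)=r$. Among the subgroups $H_\chi$ with $\mathrm H_r(H_\chi;\mathbb F_p)\ne0$, choose a minimal one, $\Gamma$.

The group $\Gamma$ is nontrivial, so it has an orbit $O\subseteq\{1,\dots,n\}$ of size $q>1$. In this section, put
$$GX=X^{\otimes O}/\Gamma,\qquad G^hX=(X^{\otimes O})_{h\Gamma}.$$
Let $E(X)$ be the fibre of the natural map $\nu_X\colon G^hX\to GX$. As in §3, $G^h$ preserves $L$-equivalences between cofibrant objects, for every $L$.

On flat modules, these functors agree with their derived functors. To see this, use a functorial free simplicial resolution that commutes with filtered colimits. By Lazard's theorem, flat modules are filtered colimits of finitely generated free modules, for which the assertion is clear. We therefore suppress cofibrant replacements of flat modules.

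**Lemma 5.1.** *The integer $q$ is a power of $p$. For flat $X$, the object $E(X)$ is $r$-connective, and there is a natural isomorphism*
$$\pi_rE(X)=\pi_rG^hX\cong\phi^*X\otimes_{\mathbb F_p}\mathrm H_r(\Gamma;\mathbb F_p),\qquad \phi(x)=x^q.$$

*Proof.* By Lazard's theorem it suffices to treat finitely generated free modules. If $X$ has basis $\mathcal B$, then
$$\pi_iG^hX=\bigoplus_{[\psi]\in\mathcal B^O/\Gamma}\mathrm H_i(\Gamma_\psi;k).$$
Each stabilizer $\Gamma_\psi$ has the form $H_{\chi'}$. So these groups vanish for $0<i<r$. Since also $\pi_0G^hX=GX$, the object $E(X)$ is $r$-connective.

The group $\Gamma$ is transitive on $O$, so $\Gamma_\psi$ is a proper subgroup unless $\psi$ is constant. By minimality of $\Gamma$, only constant functions contribute when $i=r$. Thus $\pi_rG^h$ preserves finite direct sums, and is therefore an additive functor.

Multiplication by $a\in k$ on the module $k$ induces multiplication by $a^q$ on the nonzero free module $\pi_rG^hk=k\otimes_{\mathbb F_p} \mathrm H_r(\Gamma;\mathbb F_p)$. Additivity gives $(1+t_1)^q=1+t_1^q$, so $q$ is a power of $p$. An additive functor on finitely generated free modules is given by tensoring with its value on $k$, regarded as a bimodule. This gives the stated formula. ∎

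**Lemma 5.2.** *Suppose $L$ preserves $P$-algebras. Let $f\colon X\to X'$ be an $L$-equivalence of cofibrant simplicial modules. Then $[GX',Y]\to[GX,Y]$ is surjective for every $L$-local $Y$.*

*Proof.* We may assume $f$ is a cofibration. We may also take $\chi$ to be the projection of $\{1,\dots,n\}$ onto its set of $\Gamma$-orbits, since this choice again gives $H_\chi=\Gamma$.

The inputs in each $\Gamma$-orbit have a common colour. Let $\mathbf X\in(\mathrm{sMod}_k)^C$ be the direct sum of a copy of $X$ for the orbit $O$ and a copy of $k$ for each other orbit, each placed in the colour of its orbit. Define $\mathbf X'$ likewise from $X'$.

Since $P$ is an operad in sets, $\mathbf X^{\otimes\mathbf c}/H$ is a natural summand of $(P\circ\mathbf X)(c)$. On expanding the tensor product, the $H$-orbit of the term indexed by $\chi$ contributes the natural summand $GX$.

The free algebra $P\circ\mathbf X$ is cofibrant. Let $u\colon P\circ\mathbf X\to Z$ be an algebra map that is a localization at each colour. Since $Z$ is local, the restriction $\mathbf X\to Z$ extends over $\mathbf X'$. Hence $u$ factors through $P\circ\mathbf X'$.

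In the homotopy category, every map $(P\circ\mathbf X)(c)\to Y$ factors through $u_c$, and therefore through $(P\circ\mathbf X')(c)$. Passing to the natural summand proves the lemma. ∎

The localizations used below exist because $\mathrm{sMod}_k$ is left proper and combinatorial.

### Proof of (a)

Apply Proposition 4.1 with $m=r+1$ and with $q$ as in Lemma 5.1. Let $L$ be localization with respect to $f\colon X\to X'$, and put $Y=\Sigma^rN$. By properties (2) and (3), the map $\operatorname{Ext}^i(X',N)\to\operatorname{Ext}^i(X,N)$ is bijective for $i\le r$. So $Y$ is $L$-local.

Choose a nonzero linear form on $\mathrm H_r(\Gamma;\mathbb F_p)$. By Lemma 5.1, this form and the map $\phi^*X'\to N$ define a surjection
$$\rho\colon\pi_rG^hX'\to N$$
that vanishes on the image of $\pi_rG^hX$.

Write $X'=\bigoplus_{i\in I}R_i$, with each $R_i$ a ring of fractions of $k$. Then
$$(X')^{\otimes O}=\bigoplus_{\psi\in I^O}R_\psi,\qquad R_\psi=\bigotimes_{o\in O}R_{\psi(o)}.$$
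Each $R_\psi$ is a ring of fractions of $k$. The group $\Gamma_\psi$ acts on it by $k$-algebra automorphisms, hence trivially. Therefore
$$G^hX'\simeq\bigoplus_{[\psi]\in I^O/\Gamma}R_\psi\otimes_{\mathbb F_p}C_*(B\Gamma_\psi;\mathbb F_p).$$
This object is the direct sum of its shifted homotopy modules. So there is a map $\beta\colon G^hX'\to Y$ inducing $\rho$ on $\pi_r$.

Since $E(X)$ is $r$-connective, $[E(X),Y]=\operatorname{Hom}(\pi_rE(X),N)$. Thus $\beta\circ G^hf$ vanishes on $E(X)$, and
$$\beta\circ G^hf=\gamma\circ\nu_X$$
for some $\gamma\colon GX\to Y$.

Suppose $L$ preserved $P$-algebras. By Lemma 5.2 we would have $\gamma=\gamma'\circ Gf$ for some $\gamma'\colon GX'\to Y$. Then $\beta$ and $\gamma'\nu_{X'}$ agree after composition with the $L$-equivalence $G^hf$. Since $Y$ is local, they are equal.

But $GX'$ is concentrated in degree $0$ and $r\ge1$, so $\gamma'\nu_{X'}$ vanishes on $\pi_r$. This contradicts $\rho\ne0$. ∎

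### Proof of (b)

Apply Proposition 4.1 with $m=r+2$ and the same $q$. Let $L$ be the nullification at $M$. By property (2), $Y=\Sigma^{r+1}N$ is $L$-local.

The object $G^hM$ is $L$-acyclic. The triangle $E(M)\to G^hM\to GM$ and Lemma 5.1 therefore give
$$[GM,Y]\cong[\Sigma E(M),Y]\cong\operatorname{Hom}_k\big(N\otimes_{\mathbb F_p}\mathrm H_r(\Gamma;\mathbb F_p),\,N\big)\neq0 .$$
On the other hand, $G(0)=0$. Lemma 5.2, applied to the $L$-equivalence $M\to0$, shows that $L$ does not preserve $P$-algebras. ∎
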